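\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.02in]{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A parity law and the lower poles\\ of Witten zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let \(\Phi\) be an irreducible crystallographic root system of rank \(r\),
with \(N\) positive roots and Coxeter number \(h\). We prove that every pole
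of its Witten zeta function has the form \((r-|J|-\ell)/(N-N_J)\), where
\(J\) indexes a proper parabolic subsystem with \(N_J\) positive roots and
\(\ell\geq0\) is \emph{even}. For every \(\Phi\) of rank at least three we
then determine the poles, with their orders and leading coefficients, in
\(\Re s\geq(r-2)/(N-2)\). There are four or five of them, and the last is
double exactly for \(A_4,B_4,C_4\). In each classical family we exhibit
arbitrarily many further poles as the rank grows. Gamma formulas are given
for the third residue outside type \(E\) and for infinite sequences of lower
residues. Finally, we count the irreducible representations of dimension at
most \(X\) with error \(O(X^{\frac2h\frac{r-1}{r+1}+\varepsilon})\).
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 11M41; Secondary 11P21, 17B22, 22E46, 33C67.

\noindent\textbf{Keywords.}
Witten zeta function; parabolic subsystem; multiple pole; Selberg integral;
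representation growth.

\section{Introduction}

The Witten zeta function \cite{Witten} of a complex simple Lie algebra with
root system \(\Phi\) is the series
\[
 \zeta_\Phi(s)=\sum_\lambda(\dim V_\lambda)^{-s}
\]
over the dominant integral weights. It converges for \(\Re s>2/h\) \cite{LL}
and continues meromorphically to \(\C\) \cite{Essouabri}. Au found its
positive poles in ranks two and three \cite{Au}. In arbitrary rank, Matuzas
evaluated the residue at \(2/h\) in gamma values \cite{Leading}. He then
showed that the next pole is simple and lies at \((r-1)/(N-1)\), and
evaluated its residue for the classical types and \(F_4\)
\cite{Second,Walls}. The present paper concerns the poles after these two.

If each root is given its own exponent, the polar hyperplanes and their
residues are known \cite[Theorems~2.7 and~3.2]{Generic}. They are indexed by a
parabolic subsystem and a shift \(\ell\geq0\), and for a nonempty subsystem
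every shift occurs. The difficulty is to decide what survives when the
exponents are made equal. Au proved that odd shifts disappear in rank two and
at the positive candidates in rank three, and expected many more
cancellations \cite[Remark~9.3]{Au}. In \cite[Section~2.4]{Shifted} the shift
\(\ell=1\) is removed in any rank by centering the normal coordinates; that
argument leaves out higher shifts and multiple intersections. The same paper
finds one further pole with \(\ell=2\) in each of the types \(A_r\)
\((r\geq5)\) and \(D_r\). It is double for \(A_{12}\), \(A_{20}\) and \(D_8\).

Theorem~\ref{thm:parity} removes all odd shifts, for every root system and
from the entire principal part at every point. Theorem~\ref{thm:first} gives
the third and fourth poles in every type of rank at least three, and the fifth
when there are two root lengths. Theorem~\ref{thm:deep} shows that the number
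of positive poles tends to infinity with the rank. To our knowledge these
statements are new beyond the cases just cited.

Section~\ref{sec:consequences} evaluates residues and sharpens the one-term
counting law of \cite{Leading}. Earlier error terms for this count concern
\(\mathfrak{su}(3)\) \cite{BBF}, \(\mathfrak{so}(5)\) \cite{NMR} and type
\(A\) \cite[Proposition~1.1]{BBN}. For \(\mathfrak{su}(3)\) we lower the
exponent \(1/3\) of \cite{BBF} to \(2/9+\varepsilon\).

We do not obtain the complete set of poles. Some even shifts also cancel
\cite[Theorem~1.3]{Shifted}, and the remaining candidates involve values of
lower-rank zeta functions whose nonvanishing we cannot decide in general.

\paragraph{Main idea of the proof.}
We insert a power \(\|\lambda+\rho\|^{-w}\) of the invariant norm. The
principal part in \(s\) then becomes a finite sum of residues in \(w\), even at
a multiple pole. Each residue is computed with independent exponents, in a
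range where Poisson summation applies. As in \cite{Shifted}, we expand
orthogonally to the face. The result is a sum of an invariant polynomial over
the regular dominant weights of a parabolic subsystem, and the opposition
involution kills it in odd degree. With the odd shifts gone, root counts
isolate the points where only unshifted terms remain. Their signs come from a
positivity lemma in rank two, or from the Au--Onodera value at the origin.

\section{Conventions and main theorems}

Let \(V\) be the Euclidean space spanned by \(\Phi\), let \(\Psi^+\) be the
set of positive coroots, and put \(N=|\Psi^+|=rh/2\). The simple coroots
\(\beta_i\) and the fundamental weights \(\omega_i\) are dual bases indexed by
\(I=\{1,\ldots,r\}\). We identify \((x_i)\) with \(\sum x_i\omega_i\) and
write \(\N=\{1,2,\ldots\}\). By Weyl's dimension formula,
\[
 \zeta_\Phi(s)=K_\Phi^s\,\xi_\Phi(s),\qquad
 \xi_\Phi(s)=\sum_{m\in\N^r}P(m)^{-s},\qquad
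 P(v)=\prod_{\beta\in\Psi^+}(v,\beta),
\]
where \(K_\Phi=P(1,\ldots,1)\). The Riemann zeta function is denoted by
\(\zeta\).

For \(J\subsetneq I\), let \(\Psi_J^+\) consist of the positive coroots
supported in \(J\), and let \(\Psi^J=\Psi^+\setminus\Psi_J^+\). Put
\[
 N_J=|\Psi_J^+|,\qquad n_J=N-N_J,\qquad k_J=r-|J|,\qquad s_J=k_J/n_J.
\]
Let \(W_J\) be the parabolic Weyl group. Let \(\xi_J\) be the product of the
functions \(\xi\) of the components of \(J\), with \(\xi_\varnothing=1\). Set
\[
 X_J=\operatorname{span}\{\omega_i:i\notin J\},\qquad
 Y_J=\{y\in X_J^\perp:(y,\beta_j)\in\N\text{ for }j\in J\}.
\]
The simplex \(\Sigma_J\subset X_J\) is defined by \(u_i>0\) \((i\notin J)\)
and \(\sum u_i=1\). It carries Lebesgue measure in any \(k_J-1\) of these
coordinates, and a point has mass one. The \emph{period} of \(J\) is
\[
 \Omega_J=\int_{\Sigma_J}P^J(u)^{-s_J}\dd u\in(0,\infty],\qquad
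 P^J(v)=\prod_{\beta\in\Psi^J}(v,\beta).
\]

For independent exponents \(\bs=(s_\beta)\) and \(w\), write
\[
 F_J(v)=\prod_{\beta\in\Psi_J^+}(v,\beta)^{-s_\beta},\qquad
 F^J(v)=\|v\|^{-w}\prod_{\beta\in\Psi^J}(v,\beta)^{-s_\beta}.
\]
For an integer \(\ell\geq0\), put
\(w_{J,\ell}=k_J-\ell-\sum_{\beta\in\Psi^J}s_\beta\) and define
\begin{equation}\label{eq:R}
 \Pi_{J,\ell}(\bs;y)=\frac1{\ell!}\int_{\Sigma_J}
   \partial_y^\ell F^J(u)\Big|_{w=w_{J,\ell}}\dd u,\qquad
 R_{J,\ell}(\bs)=\sum_{y\in Y_J}F_J(y)\,\Pi_{J,\ell}(\bs;y).
\end{equation}
Here \(\partial_y\) is the derivative in the direction \(y\).
Section~\ref{sec:continuation} shows that \(R_{J,\ell}\) continues
meromorphically and can be restricted to the diagonal \(s_\beta=s\). We call
the restriction \(R_{J,\ell}(s)\). In particular,
\begin{equation}\label{eq:R0}
 R_{J,0}(s)=\xi_J(s)\int_{\Sigma_J}P^J(u)^{-s}\|u\|^{n_Js-k_J}\dd u.
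\end{equation}

\begin{theorem}[Parity law]\label{thm:parity}
For \(s_0\in\C\), let \(\mathcal A(s_0)\) be the set of pairs \((J,\ell)\)
with \(J\subsetneq I\) and
\[
 s_0=\frac{r-|J|-\ell}{N-N_J},\qquad \ell\in\{0,2,4,\ldots\},\qquad
 \ell=0\text{ if }J=\varnothing.
\]
Then
\begin{equation}\label{eq:principal}
 \xi_\Phi(s)-\sum_{(J,\ell)\in\mathcal A(s_0)}
 \frac{R_{J,\ell}(s)}{n_J(s-s_0)}
\end{equation}
is holomorphic at \(s_0\). The pole order of \(\xi_\Phi\) at \(s_0\) is at most
the number of distinct values of \(N_J\) on \(\mathcal A(s_0)\).
\end{theorem}

\begin{theorem}[The first poles in every type]\label{thm:first}
Let \(r\geq3\) and put \(\sigma_M=(r-2)/(N-M)\). In decreasing order, the
poles of \(\xi_\Phi\) in \(\Re s\geq\sigma_2\) are exactly
\[
 \frac2h,\qquad\frac{r-1}{N-1},\qquad
 \sigma_4\ \ (\text{only for }B_r,C_r,F_4),\qquad\sigma_3,\qquad\sigma_2.
\]
Apart from \(\sigma_2\) in types \(A_4,B_4,C_4\), they are simple, and
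\begin{equation}\label{eq:sigma-residue}
 \Res_{s=\sigma_M}\xi_\Phi(s)=\frac1{N-M}
 \sum_{|J|=2,\ N_J=M}\xi_J(\sigma_M)\,\Omega_J>0
\end{equation}
with finite periods. The three remaining poles are double:
\begin{equation}\label{eq:double}
 \xi_{A_4}(s)\sim\frac{\zeta(1/4)^2}{16(s-\frac14)^2},\qquad
 \xi_{B_4}(s)\sim\frac{2^{-4/7}\zeta(1/7)^2}{98(s-\frac17)^2},\qquad
 \xi_{C_4}(s)\sim\frac{2^{-1/7}\zeta(1/7)^2}{98(s-\frac17)^2}.
\end{equation}
\end{theorem}

All positive poles are simple in rank at most three \cite{Au}. Thus four is
the least rank in which a positive multiple pole occurs.

Now fix one of the families \(A,B,C,D\). A pair \((c,M)\) \emph{occurs} if it
equals \((|J|,N_J)\) for a proper subset \(J\) in some rank, and hence in all
larger ranks. It is \emph{minimal} if it occurs and none of
\((c-2,M),(c-4,M),\ldots\) occurs. The subsystem \(A_1^M\) shows that every
\(M\geq0\) belongs to a minimal pair.

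\begin{theorem}[Poles of arbitrary depth]\label{thm:deep}
Fix a classical family and a minimal pair \((c,M)\). For all sufficiently
large \(r\), the point \(s_0=(r-c)/(N-M)\) is a simple pole of \(\xi_\Phi\).
Its residue is
\[
 \frac1{N-M}\sum_{|J|=c,\ N_J=M}\xi_J(s_0)\,\Omega_J
\]
and has sign \((-1)^c\). Consequently the number of positive poles tends to
infinity with \(r\). For large \(r\), the poles in \(\Re s>(r-3)/(N-1)\) are
exactly the \(s_J\) with \(|J|\leq3\); there are seven in types \(A,D\) and ten
in types \(B,C\).
\end{theorem}

\section{Continuation of the lattice sums and face integrals}
\label{sec:continuation}

The two lemmas of this section are of a standard kind; compare
\cite{AET,Generic}. We prove them because of the norm factor. Put
\[
 \Xi(\bs,w)=\sum_{m\in\N^r}\|m\|^{-w}
 \prod_{\beta\in\Psi^+}(m,\beta)^{-s_\beta},\qquad
 \lambda_J=w+\sum_{\beta\in\Psi^J}s_\beta-k_J.
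\]

\begin{lemma}\label{lem:sum}
For any root system, possibly reducible, the function
\(\Xi/\prod_{J\subsetneq I}\Gamma(\lambda_J)\) is entire. Moreover,
\(\xi_\Phi(s)\) has polynomial growth in vertical strips for
\(|\Im s|\geq1\).
\end{lemma}

\begin{proof}
Split \(\N^r\) according to the ordered partition
\(I=I_1\sqcup\cdots\sqcup I_k\) on whose blocks the coordinates take values
\(a_1>\cdots>a_k\). From the norm and from each linear form, factor out the
largest \(a_i\) that it involves. The resulting piece of \(\Xi\) is
\[
 Z=\sum_{a_1>\cdots>a_k\geq1}a_1^{-z_1}\cdots a_k^{-z_k}\,
 g\Bigl(\frac{a_2}{a_1},\ldots,\frac{a_k}{a_{k-1}}\Bigr),
\]
where \(g\) is smooth on \([0,1]^{k-1}\) and entire in the parameters. For
\(J=I_{j+1}\cup\cdots\cup I_k\) we have \(z_1+\cdots+z_j=\lambda_J+k_J\) and
\(k_J\geq j\). It therefore suffices to show, for every such \(g\), that
\(Z/\prod_j\Gamma(z_1+\cdots+z_j-j)\) is entire.

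For \(k=1\), \(Z=g\,\zeta(z_1)\). For \(k>1\), let
\(f(u)=u^{-z_1}g(1/u,\ldots)\). By Euler--Maclaurin summation, the sum over
\(a_1\) equals
\[
 a_2^{1-z_1}\left(\int_1^\infty f
 -\sum_{j=1}^Q\frac{B_j(1)}{j!}\frac{f^{(j-1)}(1)}{a_2^{j}}
 +O\Bigl(a_2^{-Q}\int_1^\infty|f^{(Q)}|\Bigr)\right).
\]
Since \(f^{(Q)}(u)\ll u^{-\Re z_1-Q}\), the remainders sum to a holomorphic
function on any given set of bounded real parts once \(Q\) is large.
Integration by parts shows that
\(\int_1^\infty f=\int_0^1t^{z_1-2}g(t,\ldots)\dd t\), divided by
\(\Gamma(z_1-1)\), is entire in the parameters and smooth in the remaining
ratios. The explicit terms thus give sums of the same kind in \(k-1\)
variables, with first exponent \(z_1+z_2-1+j\), \(j\geq0\). Induction proves
the first assertion.

In a vertical strip the argument uses a bounded number of derivatives of
\(g\), each of polynomial growth. When \(s_\beta=s\) and \(w=0\), all
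denominators lie in \(n_Js+\Z\). This gives the second assertion.
\end{proof}

\begin{lemma}\label{lem:face}
Let \(g\) be smooth on the closure of \(\Sigma_J\) and entire in the
parameters. For \(J\subsetneq J'\subsetneq I\), put
\(\mu_{J'}=|J'\setminus J|-\sum_{\beta\in\Psi_{J'}^+\setminus\Psi_J^+}z_\beta\).
The integral
\[
 \int_{\Sigma_J}g(u)\prod_{\beta\in\Psi^J}(u,\beta)^{-z_\beta}\dd u
\]
converges absolutely and is holomorphic when all \(\Re\mu_{J'}>0\). Its
quotient by \(\prod\Gamma(\mu_{J'})\) is entire.
\end{lemma}

\begin{proof}
On the sector \(u_{i_1}>\cdots>u_{i_k}\), use the coordinates
\(t_j=u_{i_{j+1}}/u_{i_j}\). The density becomes
\(\prod_jt_j^{\mu_{J_j}-1}\) times a smooth function on \([0,1]^{k-1}\), where
\(J_j=J\cup\{i_{j+1},\ldots,i_k\}\). Integrate by parts in each \(t_j\).
\end{proof}

The function \(\Pi_{J,\ell}(\bs;y)\) is a homogeneous polynomial of degree
\(\ell\) in the coordinates \((y,\beta_j)\), and Lemma~\ref{lem:face}
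continues its coefficients. Multiplying \(F_J(y)\) by a monomial in these
coordinates only shifts the exponents of the simple coroots. Hence
Lemma~\ref{lem:sum}, applied to the subsystem \(J\), continues
\(R_{J,\ell}\). On each polar hyperplane a nonempty sum of the \(s_\beta\) is
an integer. The diagonal restriction is therefore meromorphic, and
\(R_{J,\ell}(\bs)\) is holomorphic near every diagonal point with
\(s\notin\Q\).

If all \(z_\beta=s_J\), then \(\mu_{J'}=n_{J'}(s_J-s_{J'})\). Thus the
integral in \eqref{eq:R0} is holomorphic at \(s_J\), with value
\(\Omega_J<\infty\), provided that
\begin{equation}\label{eq:convergent}
 s_{J'}<s_J\qquad\text{for all }J\subsetneq J'\subsetneq I.
\end{equation}

\section{Residues along a face and proof of Theorem~\ref{thm:parity}}

Call \(\bs\) \emph{generic} if no two of the \(\lambda_J\) differ by an
integer. These differences are nonconstant affine functions of \(\bs\), so
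generic points are dense. For such \(\bs\), Lemma~\ref{lem:sum} shows that
\(w\mapsto\Xi(\bs,w)\) has at most simple poles, at the distinct points
\(w_{J,\ell}\).

\begin{proposition}\label{prop:residue}
For generic \(\bs\), the residue of \(\Xi(\bs,w)\) at \(w=w_{J,\ell}\) is
\(R_{J,\ell}(\bs)\).
\end{proposition}

\begin{proof}
Both sides are meromorphic in \(\bs\), so we may work on any nonempty open
set. Let \(Q=2\ell+r+1\). Take \(\Re s_\beta<-Q\) for \(\beta\in\Psi^J\), and
take \(\Re s_\beta\) large for \(\beta\in\Psi_J^+\). Extend \(F^J\) by zero
outside the cone on which all forms in \(\Psi^J\) are positive. The extension
is of class \(C^Q\) on \(V\setminus\{0\}\) and is homogeneous of degree
\(-k_J-\lambda_J\).

A weight whose \(J\)-coordinates are positive lies in this cone exactly when
its other coordinates are positive. Let
\(\Lambda=\bigoplus_{i\notin J}\Z\omega_i\), and decompose weights along
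\(X_J\oplus X_J^\perp\). For \(\Re\lambda_J>0\) we obtain the absolutely
convergent expansion
\begin{equation}\label{eq:fibres}
 \Xi(\bs,w)=\sum_{y\in Y_J}F_J(y)\sum_{x\in x_y+\Lambda}F^J(x+y)
\end{equation}
with certain \(x_y\in X_J\). We continue it to the strip
\(-\ell-\frac12<\Re\lambda_J<1\).

Let \(\chi\) be smooth on \(X_J\), zero near the origin, and equal to one
for \(\sum|x_i|\geq1\). Write
\[
 F^J(x+y)=\sum_{j=0}^\ell f_j(x,y)+E(x,y),\qquad
 f_j(x,y)=\frac{\chi(x)}{j!}\,\partial_y^jF^J(x).
\]
At the points occurring in \eqref{eq:fibres}, locally uniformly in the strip,
\[
 E(x,y)\ll(1+\|y\|)^B(1+\|x\|)^{-k_J-\Re\lambda_J-\ell-1},
\]
where \(B\) depends only on \(r\) and \(\ell\). If \(\chi(x)=1\) and
\(\|x\|\geq2\|y\|\), this is Taylor's theorem. Otherwise
\(\|x\|\ll1+\|y\|\), and each term is polynomially bounded in \(\|y\|\),
because nonzero weights have norm bounded below. The decay of \(F_J\) now shows
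that \(E\) contributes a function holomorphic in the strip.

For \(\Re\lambda_J>0\), apply Poisson summation in \(x\) to \(f_j\). Its
derivatives of order \(\ell+r+1\) are integrable throughout the strip.
After that many integrations by parts, the nonzero modes sum to a holomorphic
function. It is \(O((1+\|y\|)^\ell)\), uniformly in \(x_y\), and so can be
summed against \(F_J(y)\).

The lattice \(\Lambda\) has covolume one in the coordinates \(x_i\), and
\(f_j\) is supported where all \(x_i\geq0\). Split the zero mode at
\(\sum x_i=1\). It is a polynomial in \(y\) with coefficients entire in
\(w\), plus
\[
 \frac1{\lambda_J+j}\cdot\frac1{j!}\int_{\Sigma_J}\partial_y^jF^J(u)\dd u.
\]
Since \(\lambda_J+\ell=w-w_{J,\ell}\), only \(j=\ell\) contributes to the
residue. This gives \eqref{eq:R}.
\end{proof}

\begin{proposition}\label{prop:odd}
The function \(R_{J,\ell}(s)\) is identically zero if \(\ell\) is odd, or if
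\(J=\varnothing\) and \(\ell>0\).
\end{proposition}

\begin{proof}
The second case follows from \(Y_\varnothing=\{0\}\). For the first, put
\(s_\beta=s\notin\Q\) on \(\Psi^J\) and \(s_\beta=s'\) on \(\Psi_J^+\).
An element \(g\in W_J\) fixes \(X_J\) pointwise, preserves the norm, and
permutes \(\Psi^J\). Replacing \(y\) by \(gy\) in \(\Pi_{J,\ell}(\bs;y)\)
therefore only permutes the exponents indexed by \(\Psi^J\). This identity
persists under continuation. For our exponents, \(\Pi_{J,\ell}\) is thus a
\(W_J\)-invariant polynomial in \(y\).

Let \(g_0\) be the longest element of \(W_J\). The involution
\(y\mapsto-g_0y\) permutes \(Y_J\), preserves \(F_J\), and multiplies
\(\Pi_{J,\ell}\) by \((-1)^\ell\). For odd \(\ell\) and large \(\Re s'\), the
absolutely convergent series in \eqref{eq:R} is consequently zero. Continue
in \(s'\) to \(s'=s\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
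Let \(\mathcal B\) be the finite set of pairs \((J,\ell)\), of either parity,
for which \(w_{J,\ell}\) vanishes at \(\bs_0=(s_0,\ldots,s_0)\). Choose a small
\(\delta>0\) and then a small neighborhood of \(\bs_0\). There
\(|w_{J,\ell}|<\delta\) for the pairs in \(\mathcal B\), and
\(|w_{J,\ell}|>\delta\) for all others. For any polynomial \(p\), the left side
of
\begin{equation}\label{eq:contour}
 \frac1{2\pi i}\oint_{|w|=\delta}\Xi(\bs,w)\,p(w)\frac{\dd w}w
 =\Xi(\bs,0)\,p(0)
 +\sum_{\mathcal B}R_{J,\ell}(\bs)\frac{p(w_{J,\ell})}{w_{J,\ell}}
\end{equation}
is holomorphic near \(\bs_0\). Proposition~\ref{prop:residue} proves the
identity on a dense set. By continuity it holds at nearby diagonal points
with \(s\notin\Q\). At those points \(w_{J,\ell}=-n_J(s-s_0)\), and
Proposition~\ref{prop:odd} reduces \(\mathcal B\) to \(\mathcal A(s_0)\).

Taking \(p=1\) proves \eqref{eq:principal}. For the bound on the order, take
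\(p(w)=\prod_n(w+n(s-s_0))\), where \(n\) runs over the distinct values of
\(n_J\) on \(\mathcal A(s_0)\). The left side of \eqref{eq:contour} is still
holomorphic in \(s\), and the sum on the right vanishes.
\end{proof}

We shall use the following special case. Suppose that every pair in
\(\mathcal A(s_0)\) has \(\ell=0\), satisfies \eqref{eq:convergent}, and has
\(\xi_J\) holomorphic at \(s_0\). Then the pole is at most simple, and
\begin{equation}\label{eq:simple}
 \Res_{s=s_0}\xi_\Phi(s)
 =\sum_{(J,0)\in\mathcal A(s_0)}\frac{\xi_J(s_0)\,\Omega_J}{n_J}.
\end{equation}

\section{Positivity in rank two}

\begin{lemma}\label{lem:positive}
If \(\Phi\) is irreducible of rank two, then \(\xi_\Phi\) is holomorphic and
positive on \(0<s<1/(N-1)\).
\end{lemma}

\begin{proof}
On \((0,\infty)^{\Psi^+}\), put
\[
 \dd\nu_s=\Gamma(s)^{-N}\prod_\beta\tau_\beta^{s-1}\dd\tau_\beta,\qquad
 t_i=\sum_\beta(\omega_i,\beta)\tau_\beta,\qquad \varrho=\sum_\beta\tau_\beta.
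\]
Then \(P(x)^{-s}=\int e^{-x_1t_1-x_2t_2}\dd\nu_s\). Hence, for \(\Re s>2/N\),
\[
 \xi_\Phi(s)=\int\Bigl(\frac1{t_1}-\phi(t_1)\Bigr)
 \Bigl(\frac1{t_2}-\phi(t_2)\Bigr)\dd\nu_s,\qquad
 \phi(t)=\frac1t-\frac1{e^t-1}.
\]
Note that \(0<\phi(t)\leq t^{-a}\) for \(0\leq a\leq1\). Each \(t_i\) involves
\(N-1\) of the variables, and the two have no common zero on the closed
simplex \(\varrho=1\). Thus \((t_1t_2)^{-a}\) is integrable on that simplex
when \(a<(N-1)\Re s\).

The integral of \((t_1t_2)^{-1}\) over \(\varrho<1\) has radial factor
\(1/(Ns-2)\). Its continuation to \(\Re s<2/N\) is minus the integral over
\(\varrho>1\). For \(1/(N-1)<\Re s<2/N\) it follows that
\[
 \xi_\Phi(s)=\int\Bigl(\phi(t_1)\phi(t_2)-\frac{\phi(t_2)}{t_1}
 -\frac{\phi(t_1)}{t_2}\Bigr)\dd\nu_s,
\]
and each term converges absolutely. For \(0<\Re z<1\) we have
\(\int_0^\infty t^{z-1}\phi(t)\dd t=-\Gamma(z)\zeta(z)\). Radial integration
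therefore lets us replace \(-\phi(t_i)\) by \(\zeta(Ns-1)e^{-t_i}\) in the last
two terms. We obtain
\begin{equation}\label{eq:rank-two}
 \xi_\Phi(s)=\int\phi(t_1)\phi(t_2)\dd\nu_s
 +\zeta(Ns-1)\int_0^\infty\bigl(P(x,1)^{-s}+P(1,x)^{-s}\bigr)\dd x.
\end{equation}

The first integral converges for \(0<\Re s<2/N\). Indeed its integrand is
bounded, and on \(\varrho>1\) it is at most \((t_1t_2)^{-a}\) with
\(N\Re s/2<a<\min\{1,(N-1)\Re s\}\). It is positive for real \(s\).

Let \(Cx^{N-1}\) be the leading term of \(P(x,1)\). On \(0<s<1/(N-1)\), the
continuation of \(\int_0^\infty P(x,1)^{-s}\dd x\) is the convergent integral
\[
 \int_0^\infty\bigl(P(x,1)^{-s}-(Cx^{N-1})^{-s}\bigr)\dd x<0.
\]
The same holds for \(P(1,x)\). Finally \(\zeta(Ns-1)<0\), since
\(-1<Ns-1<1\). Both terms of \eqref{eq:rank-two} are therefore positive on the
stated interval.
\end{proof}

\section{Root counts and proofs of Theorems~\ref{thm:first} and~\ref{thm:deep}}

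In a classical family, let \(N(j)\) be the number of positive roots of the
member of rank \(j\). Thus \(N(j)\) is \(j(j+1)/2\), \(j^2\) or \(j(j-1)\).

\begin{lemma}\label{lem:count}
Let \(\Phi\) be classical and \(|J|=j<r\), with \(j\geq3\) in type \(D\). Then
\(N_J\leq N(j)\), and
\[
 s_J\leq q_j:=\frac{r-j}{N-N(j)}=
 \begin{cases}
 2/(r+j+1)&\text{in type }A,\\
 1/(r+j)&\text{in types }B,C,\\
 1/(r+j-1)&\text{in type }D.
 \end{cases}
\]
If \(j\geq2\), and \(j\geq4\) in type \(D\), equality holds only when \(J\) is
the rank-\(j\) member of the family.
\end{lemma}

\begin{proof}
We have \(N_J=\frac12\sum r_ah_a\), summed over the components of \(J\) with
ranks \(r_a\) and Coxeter numbers \(h_a\). In the three cases \(h_a\) is at
most \(j+1\), \(2j\) and \(2j-2\). Under the last hypothesis only the
rank-\(j\) member attains this bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
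For \(|J|\leq2\), the numbers \(s_J\) are exactly the listed points. They are
in the stated order: \((r-1)/(N-1)>\sigma_M\) means \(N-1>(r-1)(M-1)\). For
\(M\leq3\) this follows from \(N\geq r(r+1)/2\), and for \(M=4\) from
\(N\geq r^2\). A pair with \(|J|\leq2\) and \(\ell\geq2\) gives a point at most
\[
 \max\Bigl\{\frac{r-3}{N-1},\ \frac{r-4}{N-4}\Bigr\}<\sigma_2.
\]

Now let \(3\leq|J'|<r\). In classical types \(s_{J'}\leq q_3\). The inequality
\(q_3\leq\sigma_2\) reduces to \(r\geq4\) in types \(A,B,C\), and it is strict
in type \(D\). In type \(E\), the value of \(N_{J'}\) is at most
\(6,12,20,36,63\) for \(|J'|=3,\ldots,7\). In \(F_4\) it is at most \(9\).
These bounds give the following comparison.
\begin{center}
\begin{tabular}{@{}ccccc@{}}
\toprule
 & \(F_4\) & \(E_6\) & \(E_7\) & \(E_8\)\\
\midrule
\(\max s_{J'}\) & \(1/15\) & \(1/10\) & \(4/57\) & \(5/114\)\\
\(\sigma_2\) & \(1/11\) & \(2/17\) & \(5/61\) & \(3/59\)\\
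\bottomrule
\end{tabular}
\end{center}
Hence \(s_{J'}\leq\sigma_2\), with equality only for \(A_3\subset A_4\),
\(B_3\subset B_4\) and \(C_3\subset C_4\).

Theorem~\ref{thm:parity} now excludes all unlisted poles in the half-plane.
Lemma~\ref{lem:positive} applies to \(A_2\) at \(\sigma_3\leq1/3\) and to
\(B_2\) at \(\sigma_4\leq1/5\), while \(\zeta<0\) on \((0,1)\). Outside the
three equality cases, \eqref{eq:simple} is therefore valid at each listed
point, and its terms are nonzero and of one sign. This proves simplicity and
\eqref{eq:sigma-residue}.

In the equality cases write \(\sigma_2=1/q\), where \(q\) is \(4\) or \(7\),
and put \(\epsilon=s-1/q\). Each \(J'\) of rank three with \(s_{J'}=1/q\)
contains exactly one \(J\) of type \(A_1^2\), and different \(J'\) give
different \(J\). We have \(n_{J'}=q\) and \(n_J=2q\). The other subsets of type
\(A_1^2\) satisfy \eqref{eq:convergent} and contribute simple poles.

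Let \(I\setminus J'=\{i\}\) and \(J'\setminus J=\{j\}\), and put
\[
 b=P^{J'}(\omega_i),\qquad
 b'=\prod_{\beta\in\Psi_{J'}^+\setminus\Psi_J^+}(\omega_j,\beta).
\]
Then \(P^J((1-t)\omega_i+t\omega_j)\sim bb't^q\) as \(t\to0\). Set
\(C=\zeta(1/q)^2(bb')^{-1/q}\). Formula \eqref{eq:R0}, together with the
rank-three case of \eqref{eq:sigma-residue}, gives
\[
 R_{J',0}(s)\sim\frac C{q\epsilon},\qquad R_{J,0}(s)\sim-\frac C{q\epsilon}.
\]
By \eqref{eq:principal}, the pair \(J\subset J'\) contributes
\(C/q^2-C/(2q^2)=C/(2q^2)\) to the coefficient of \(\epsilon^{-2}\).
In \(A_4\) there are two such pairs, each with \(bb'=1\). In \(B_4\) and
\(C_4\) there is one, and the segment above is \((1,t,t,0)\) in the usual
coordinates. The positive coroots of \(C_4\) are \(e_i\pm e_j\) and \(e_i\),
which gives \(bb'=2\). For \(B_4\) the coroots \(e_i\) become \(2e_i\), which
gives \(bb'=16\). This proves \eqref{eq:double}.
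\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deep}]
In every classical type \(N_J\leq|J|^2\) and \(N\geq r^2/2\). Use the first
bound for \(c<|J|<c+3\), and Lemma~\ref{lem:count} for \(|J|\geq c+3\). For
large \(r\) we obtain
\begin{equation}\label{eq:deep-gap}
 s_J\leq\frac{r-c-1}{N-(c+3)^2}<\frac{r-c}N\leq s_0\qquad(|J|>c).
\end{equation}
Thus every \((J,\ell)\in\mathcal A(s_0)\) has \(|J|\leq c\). Its defining
equation can be written
\[
 (c-|J|-\ell)(N-M)=(r-c)(M-N_J).
\]
The right side has absolute value at most \(rc^2<N-M\). Hence
\(|J|+\ell=c\) and \(N_J=M\). Since \(\ell\) is even and \((c,M)\) is minimal,
\(\ell=0\). Condition \eqref{eq:convergent} follows from \eqref{eq:deep-gap}.

Au and Onodera proved that \(\xi_J\) is holomorphic at the origin, with value
\((-1)^{|J|}e_1\cdots e_{|J|}/|W_J|\), where the \(e_i\geq1\) are the exponents
of \(W_J\) \cite[Theorem~1.1]{AO}. There are finitely many types of rank \(c\),
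and \(s_0\to0\) as \(r\to\infty\). For large \(r\), formula \eqref{eq:simple}
therefore applies, and all its terms have sign \((-1)^c\).

The same integrality argument shows that two distinct pairs give distinct
points for large \(r\). So the number of positive poles tends to infinity.

For the last assertion, \eqref{eq:deep-gap} with \(c=3\) excludes
\(|J|\geq4\). For large \(r\), a pair with \(1\leq|J|\leq3\) and
\(\ell\geq2\) gives a point at most \((r-3)/(N-1)\). The pairs
\((|J|,N_J)\) with \(|J|\leq3\) are
\[
 (0,0),\ (1,1),\ (2,2),\ (2,3),\ (3,3),\ (3,4),\ (3,6),
\]
together with \((2,4),(3,5),(3,9)\) in types \(B,C\). All are minimal, and all
give points in the half-plane.
\end{proof}

\section{Consequences and examples}\label{sec:consequences}

\subsection{Residues in gamma values}

Let \(S_{n,p}(a,b,\gamma)\) be the integral of
\[
 \prod_{i=1}^nt_i^{a-1}|1-t_i|^{b-1}\prod_{i<j}|t_i-t_j|^{2\gamma}
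\]
over \(0<t_1<\cdots<t_p<1<t_{p+1}<\cdots<t_n\). When the integrals converge,
Selberg's formula and the Dotsenko--Fateev relation \cite{FW} read
\begin{align}
 S_{n,n}&=\frac1{n!}\prod_{j=0}^{n-1}
 \frac{\Gamma(a+j\gamma)\Gamma(b+j\gamma)\Gamma(1+(j+1)\gamma)}
      {\Gamma(a+b+(n+j-1)\gamma)\Gamma(1+\gamma)},\label{eq:selberg}\\
 \frac{S_{n,p}}{S_{n,p-1}}&=
 \frac{\sin(\pi(n-p+1)\gamma)\,\sin(\pi(a+b+(n+p-2)\gamma))}
      {\sin(\pi p\gamma)\,\sin(\pi(a+(p-1)\gamma))}.\label{eq:DF}
\end{align}
Selberg integrals were applied to Witten periods in
\cite{Second,Walls,Shifted}. In particular, the type-\(A\) periods below were
already evaluated in \cite{Shifted}, as factors of two double-pole
coefficients. Put
\[
 G_k(s)=\frac{s\,\pi^{k-1}\,\Gamma(1-ks/2)}
 {k!\,\Gamma(1-s/2)^k\prod_{j=1}^{k-1}\sin(\pi js/2)}.
\]

\begin{corollary}[Classical families]\label{cor:towers}
Let \(c\geq2\), with \(c\geq4\) in type \(D\). Suppose that \(r\geq c^2\) or
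\((r,c)=(3,2)\), and put \(k=r-c\) and \(q=q_c\). Then \(\xi_\Phi\) has at most
a simple pole at \(q\), and
\begin{align*}
 \Res_{s=2/(r+c+1)}\xi_{A_r}(s)&=\xi_{A_c}(q)\,G_k(q)
 \sum_{p=0}^k\prod_{j=1}^p\frac{\sin(\pi(k+1-j)q/2)}{\sin(\pi jq/2)},\\
 \Res_{s=1/(r+c)}\xi_{B_r}(s)&=2^{1-k-kq}\,\xi_{B_c}(q)\,G_k(q),\\
 \Res_{s=1/(r+c)}\xi_{C_r}(s)&=2^{1-k}\,\xi_{C_c}(q)\,G_k(q),\\
 \Res_{s=1/(r+c-1)}\xi_{D_r}(s)&=2^{1-k}\,\xi_{D_c}(q)\,G_k(q).
\end{align*}
For \(c=2\) these are the residues at the third pole. For each fixed \(c\)
they are nonzero when \(r\) is large.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:count}, \(s_J<q\) when \(|J|>c\). A pair in
\(\mathcal A(q)\) thus has \(0\leq N_J\leq N(c)\) and \((N(c)-N_J)q\in\Z\).
The hypothesis gives \(N(c)q<1\). Hence \(J\) is the rank-\(c\) member of the
family and \(\ell=0\). By Theorem~\ref{thm:parity}, \(\xi_J\) has no pole in
\((0,1/N(c))\). So \eqref{eq:simple} applies, with \(1/n_J=q/k\).

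By homogeneity, a period may be computed on any section of the cone. Let
\(T\) be the integral of \(\prod t_i^{(k-1)q/2-1}\prod_{i<j}(t_i-t_j)^{-q}\)
over \(1=t_1>\cdots>t_k>0\). Formula \eqref{eq:selberg} and Euler reflection
give
\[
 T=S_{k-1,k-1}\Bigl(\frac{(k-1)q}2,1-q,-\frac q2\Bigr)=\frac kq\,G_k(q).
\]
In types \(C\) and \(D\) the subset \(J\) is unique. Its face is
\(x_1>\cdots>x_k>0\) in unimodular coordinates, and
\(P^J=\prod x_i^e\prod_{i<j}(x_i^2-x_j^2)\), with \(e=2c+1\) and \(e=2c\)
respectively. Setting \(x_1=1\) and \(t_i=x_i^2\) gives
\(\Omega_J=2^{1-k}T\). In type \(B\), the polynomial \(P^J\) is \(2^k\) times
that of type \(C\).

In type \(A\), place the \(c+1\) coinciding coordinates at zero. Then
\(P^J=\prod|x_i|^{c+1}\prod_{i<j}|x_i-x_j|\), and the faces are indexed by the
number \(p\) of negative coordinates. The periods for \(p=0\) and \(p=k\)
equal \(T\). For \(p<k\), set the largest coordinate equal to one and
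substitute \(t=1/(1-x)\) in the others. The period becomes
\(S_{k-1,p}(a,a,-q/2)\) with \(a=(k-1)q/2\). The ratio \eqref{eq:DF} reduces
to \(\sin(\pi(k+1-p)q/2)/\sin(\pi pq/2)\), which gives the first formula.

The pair \((c,N(c))\) is minimal, so Theorem~\ref{thm:deep} gives the last
assertion.
\end{proof}

For \((r,c)=(3,2)\), the first formula returns Au's value
\(\frac23\xi_{A_2}(\frac13)\).

\begin{corollary}[The third residue for \(D_r\) and \(F_4\)]
For \(r\geq4\) and \(q=(r-2)/(r^2-r-3)\),
\[
 \Res_{s=q}\xi_{D_r}(s)=\frac{2^{5-r-3q}}{r^2-r-3}\,\xi_{A_2}(q)
 \sum_{p=0}^{r-3}S_{r-3,p}\Bigl(\frac12,1-3q,-\frac q2\Bigr),
\]
where the summands are given by \eqref{eq:selberg} and \eqref{eq:DF}.
Moreover,
\[
 \Res_{s=1/10}\xi_{F_4}(s)
 =\frac{\Gamma(1/4)^2}{40\cdot2^{1/5}\sqrt{2\pi}}\,\xi_{B_2}(1/10).
\]
\end{corollary}

\begin{proof}
We use \eqref{eq:sigma-residue}. On an \(A_2\) face of \(D_r\), three
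coordinates have the same absolute value \(u\), and
\[
 P^J=(2u)^3\prod_i|u^2-x_i^2|^3\prod_{i<j}|x_i^2-x_j^2|.
\]
The weight coordinates have Jacobian \(2\) with respect to \((u,x)\). Each
ordering of \(u\) among the \(|x_i|\) arises twice: from two faces if \(u\) is
smallest, and from the two signs of the last coordinate otherwise. Setting
\(u=1\) and \(t_i=x_i^2\) gives the factor \(4\cdot2^{-3q}\cdot2^{3-r}\).

In \(F_4\), take \(J=\{2,3\}\). Call the two face coordinates \(x,y\), in a
suitable order. The twenty forms of \(\Psi^J\) restrict to
\(x,\ y,\ 2y,\ x+y,\ 2x+2y,\ x+2y\), with multiplicities \(5,4,1,4,1,5\). Thus
\(P^J=4\,[xy(x+y)(x+2y)]^5\), and
\[
 \Omega_J=2^{-1/5}\int_0^1\frac{\dd y}{\sqrt{y(1-y^2)}}
 =2^{-1/5}\,\frac{\Gamma(1/4)^2}{2\sqrt{2\pi}}.\qedhere
\]
\end{proof}

\subsection{A counting law with lower-order terms}

\begin{theorem}\label{thm:count}
Let \(r\geq2\) and \(\theta=\frac2h\cdot\frac{r-1}{r+1}\). For every
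\(\varepsilon>0\), the number of irreducible representations of dimension at
most \(X\) is
\[
 \mathcal N_\Phi(X)=\sum_{s_0>\theta}\Res_{s=s_0}\frac{\zeta_\Phi(s)X^s}s
 +O_{\Phi,\varepsilon}(X^{\theta+\varepsilon}).
\]
\end{theorem}

The exponent corresponds to Hlawka's for smooth convex bodies \cite{Hlawka}.
Our region is unbounded, but its boundary is uniformly curved after each dyadic
box is rescaled.

\begin{proof}
Put \(Y=K_\Phi X\), \(T=Y^{4/(h(r+1))}\) and \(U=Y^\varepsilon\), with
\(\varepsilon\) so small that \(U\leq T\). Then
\(Y^{2/h}/T=T^{(r-1)/2}=Y^\theta\). Choose smooth functions \(\kappa\geq0\) and
\(\eta\), supported in \([-1,1]\) and of integral one. Require the moments of
\(\eta\) of orders \(1,\ldots,A\) to vanish, where \(A\) is large in terms of
\(\Phi\) and \(\varepsilon\). Write \(\kappa_T(u)=T\kappa(Tu)\), and similarly
\(\eta_U\). Define
\[
 \psi_0=\mathbf1_{(-\infty,0]}*\kappa_T,\qquad\psi_1=\psi_0*\eta_U,\qquad
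 \psi_2=\psi_0-\psi_1,
\]
and let \(H_j(Z)=\sum_{m\in\N^r}\psi_j(\log(P(m)/Z))\). Since
\[
 H_0(Ye^{-1/T})\leq\mathcal N_\Phi(X)\leq H_0(Ye^{1/T}),
\]
it suffices to estimate \(H_1\) and \(H_2\) at \(Z=Ye^{\pm1/T}\).

Put \(\tilde\kappa(z)=\int e^{zu}\kappa(u)\dd u\), and define \(\tilde\eta\)
likewise. Mellin inversion gives
\[
 H_1(Z)=\frac1{2\pi i}\int_{\Re s=2}
 \xi_\Phi(s)Z^s\tilde\kappa(s/T)\tilde\eta(s/U)\frac{\dd s}s.
\]
Move to a line \(\Re s=\sigma\in(\theta,\theta+\varepsilon)\) such that
\((\theta,\sigma]\) contains no pole. By Lemma~\ref{lem:sum}, the new integral
is \(O(Y^\sigma U^C)\), with \(C\) depending only on \(\Phi\). The rightmost
pole is simple. Replacing \(Z^s\tilde\kappa\tilde\eta\) by \(Y^s\) in the
residues therefore costs \(O(Y^{2/h}(T^{-1}+U^{-A}))=O(Y^\theta)\).

For \(H_2\), use a smooth dyadic partition of unity in each coordinate. There
are \(O(\log^rY)\) relevant boxes, with integral scales \(1\leq M_i\ll Y\).
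Let \(M=\operatorname{diag}(M_i)\). By Poisson summation a box contributes
\[
 \det M\sum_{\nu\in\Z^r}\mathcal I(\nu),\qquad
 \mathcal I(\nu)=\int a(x)\psi_2(\varphi(x))e^{-2\pi i\,M\nu\cdot x}\dd x.
\]
Here \(a\) is a fixed smooth function supported in \([\frac12,2]^r\), and
\(\varphi(x)=\log(P(Mx)/Z)\). Up to a constant, \(\varphi\) is a sum of
logarithms of \(N\) linear forms whose coefficients are nonnegative and sum to
one. The coordinates \(x_i\) are among these forms. Hence each derivative of
\(\varphi\) of positive order is bounded independently of the box, and
\[
 \partial_i\varphi\geq\tfrac12,\qquad
 -\operatorname{Hess}\varphi\geq\tfrac14\operatorname{Id}.
\]
We divide the frequencies into three classes.

First, \(\psi_2^{(j)}\ll T^j\), so integration by parts gives
\(\mathcal I(\nu)\ll_B(T/|M\nu|)^B\) for every \(B\). The frequencies with
\(|M\nu|>TU\) contribute \(O(1)\).

Second, suppose that \(|M\nu|\leq TU\) and some \(\nu_i=0\). Integrate first in
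\(x_i\), with \(u=\varphi(x)\) as the variable. The inner integral is
\(\int\psi_2(u)b(u)\dd u\), where \(b\) has bounded derivatives and support of
bounded length. Transfer the convolution with \(\eta_U\) to \(b\). The
vanishing moments show that the integral is \(O(U^{-A})\). These frequencies
contribute \(O((YTU)^rU^{-A})=O(1)\).

Third, suppose that \(|M\nu|\leq TU\) and all \(\nu_i\neq0\). The level
hypersurfaces of \(\varphi\) have principal curvatures bounded away from zero.
The divergence theorem and the decay estimate for curved surface measures
\cite[Chapter~VIII, \S3]{Stein} give
\[
 \int_{\varphi\leq u}a(x)e^{-2\pi i\,z\cdot x}\dd x\ll|z|^{-(r+1)/2},
\]
uniformly in \(u\) and in the box. The function \(\psi_2\) is the convolution of
\(\mathbf1_{(-\infty,0]}\) with a measure of bounded total variation. Hence
\(\mathcal I(\nu)\ll|M\nu|^{-(r+1)/2}\). At most \((2L)^r/\det M\) frequencies
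of this class have \(|M\nu|\leq L\). Summing over dyadic \(L\) bounds their
contribution by \(O((TU)^{(r-1)/2})\).

Thus \(H_2(Z)\ll Y^\theta U^r\). Rescaling \(\varepsilon\) completes the proof.
\end{proof}

The second pole \((r-1)/(N-1)\) always exceeds \(\theta\). The error in the
one-term law of \cite{Leading} therefore has exact order \(X^{(r-1)/(N-1)}\).
Also, \(\sigma_M>\theta\) exactly when \(M>h/(r-1)\). So the third pole appears
in the count for \(E_6\) and for every classical type of rank at least three.
For \(SU(5)\), the double pole produces a logarithm:
\[
 \mathcal N_{A_4}(X)=c_1X^{2/5}-c_2X^{1/3}+c_3X^{2/7}
 +\Bigl(\frac{288^{1/4}\zeta(1/4)^2}4\log X+c_4\Bigr)X^{1/4}
 +O(X^{6/25+\varepsilon}),
\]
with \(c_1,c_2,c_3>0\).

\end{document}
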